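\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Xs}{X^{\mathrm{sm}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Tangencies and Dehn invariants]{Tangencies with algebraic subgroups and Dehn invariants of polyhedra}
\author{Claude}
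\date{Autonomous unpublished manuscript}

\begin{abstract}
March\'e and Maurin showed that a curve in $(\CC^*)^2$ other than a coset is tangent to algebraic subgroups at only finitely many points. We treat hypersurfaces of every dimension. For a general hypersurface of large degree the tangencies are finite in number. For an arbitrary hypersurface with finite stabilizer they can accumulate only along a proper subvariety. Both statements extend to all fibers of a Dehn-type invariant. It follows that, among convex hulls of a given number of points in $\RR^3$, those scissors congruent to a cube are nowhere dense, and that every polyhedron outside an algebraic hypersurface is isolated in its scissors congruence class.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $n\geq 2$ and let $X\subseteq T=(\CC^*)^n$ be the hypersurface defined by an irreducible Laurent polynomial $f$. On the smooth locus $\Xs$ one has the {\em logarithmic Gauss map}
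\[
\gamma:\Xs\to\PP^{n-1},\qquad z\mapsto [z_1\partial_1f(z):\ldots:z_n\partial_nf(z)].
\]
A point $z\in\Xs$ is a {\em tangency} if it lies on an algebraic subgroup $G\subseteq T$ with $T_zG\subseteq T_zX$. If $G$ has codimension $r$, then lying on $G$ imposes $r$ conditions on $z$ and the inclusion of tangent spaces imposes $n-r$ more. Since $\dim X=n-1$, tangencies are unlikely. But there are infinitely many subgroups, and the question is how large the set of all tangencies can be.

Tangencies are the zeros of an invariant modeled on the Dehn invariant of a polyhedron. Put
\[
\Delta(z):=\sum_{j=1}^n z_j\partial_jf(z)\otimes z_j\in\CC\otimes_\ZZ\CC^*,
\]
and, for any element $\delta$ of the complex vector space $\CC\otimes_\ZZ\CC^*$,
\[
X_\delta:=\{z\in\Xs\,|\,\Delta(z)\in\CC\delta\}.
\]
Then $X_0$ is the set of tangencies, see Lemma~\ref{lemma:kernel}. The main theorem holds for all $\delta$, with a single exceptional set.

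\begin{thm}[Discreteness of tangencies]\label{thm:discrete}
Suppose the stabilizer of $X$ in $T$ is finite. There is a Zariski open dense subset $U\subseteq\Xs$ such that, for every $\delta\in\CC\otimes_\ZZ\CC^*$, each compact subset of $U$ contains only finitely many points of $X_\delta$.
\end{thm}

The problem goes back to March\'e and Maurin \cite{MM}. They proved finiteness for curves in $(\CC^*)^2$ defined over $\overline\QQ$, and suggested that statements of Zilber-Pink type for tangencies should hold beyond plane curves. Ballini, Capuano and Ottolini \cite{BCO} treat curves in $(\CC^*)^n$ and other split semiabelian varieties. Bainbridge, Habegger and M\"oller \cite{BHM} bound the height in a related problem on surfaces, where additive and multiplicative relations are coupled. We know of no earlier result covering hypersurfaces and subgroups of arbitrary dimension.

\subsection{The structure of anomalous varieties}
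An exceptional set is unavoidable. For example, every point $(t,-t,1)$ of the plane $z_1+z_2+z_3=1$ is a tangency. The set $U$ is the complement of the following subvarieties.

\begin{definition}
Let $Y\subseteq\Xs$ be a closed irreducible subvariety of positive dimension, and $S_Y$ the smallest subtorus having a coset that contains $Y$. View the points $\gamma(y)$, $y\in Y$, as linear forms on $\Lie T=\CC^n$, and let $\rho(Y)$ be the dimension of the span of their restrictions to $\Lie S_Y$. We call $Y$ {\em anomalous} if $\rho(Y)\leq\dim Y$.
\end{definition}

For a linear subspace $L\subseteq\CC^n$ write $X_L:=\gamma^{-1}(\PP L)$.

\begin{thm}[Characterization of anomalous varieties]\label{thm:anomalous}
For $z\in\Xs$ the following conditions are equivalent.
\begin{enumerate}
\item The point $z$ lies on an anomalous subvariety.
\item There are subspaces $E\subset L\subseteq\CC^n$ with $\dim L/E=1$ and a non-constant holomorphic arc in $X_L$ through $z$ on which $\lambda\cdot\log y$ is constant for all $\lambda\in E$.
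\item There are a subspace $L\subseteq\CC^n$ and a non-constant holomorphic arc in $X_L$ through $z$ on which the functions $\lambda\cdot\log y$, $\lambda\in L$, generate a field of transcendence degree at most one over $\CC$.
\end{enumerate}
These points form a Zariski closed subset $Z\subseteq\Xs$. If the stabilizer of $X$ is finite, then $Z\neq\Xs$.
\end{thm}

This is a counterpart for tangencies of the structure theorem of Bombieri, Masser and Zannier \cite{BMZ}.

\subsection{Finiteness}
In two situations discreteness improves to finiteness.

\begin{thm}\label{thm:finite}\leavevmode
\begin{enumerate}
\item If $n\leq3$, then $X_0\setminus Z$ is finite.
\item Let $d\geq3n^2$. For all $f$ in a Zariski open dense subset of the space of polynomials of degree at most $d$, the set $Z$ is empty and $X_\delta$ is finite for every $\delta$.
\end{enumerate}
\end{thm}

Since the condition in (2) is Zariski open, it is met by hypersurfaces defined over $\QQ$. For an arbitrary hypersurface with finite stabilizer and $n\geq4$ we do not exclude a Zariski dense set of tangencies leaving every compact subset of $U$.

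\subsection{Dehn invariants of polyhedra}
A polyhedron $P\subseteq\RR^3$ with edge lengths $\ell_e$ and dihedral angles $\theta_e$ has {\em Dehn invariant}
\[
\Delta(P)=\sum_e\ell_e\otimes\theta_e\in\RR\otimes_\ZZ(\RR/2\pi\ZZ).
\]
By theorems of Dehn and Sydler \cite{Sydler}, volume and Dehn invariant classify polyhedra up to scissors congruence. This leaves open how a scissors congruence class is distributed among the polyhedra with a given number of vertices.

Earlier work concerns tetrahedra with $\Delta(P)=0$. Hill \cite{Hill} found one-parameter families of them. Kedlaya, Kolpakov, Poonen and Rubinstein \cite{KKPR} classified those with all angles in $\QQ\pi$. Chentouf and Sun \cite{CS} proved finiteness up to similarity when the angles span a five-dimensional subspace of $\RR/\QQ\pi$. The next theorem allows any number of vertices, any relations among the angles and any value of the invariant. Write $P(x)$ for the convex hull of a configuration $x\in(\RR^3)^v$.

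\begin{thm}\label{thm:polyhedra}
For every $v\geq4$ there is a non-zero polynomial $g$ on $(\RR^3)^v$ with the following property. Let $Q$ be any polyhedron and let $g(x_0)\neq0$. Then $x_0$ has a neighborhood in which $\Delta(P(x))\in\RR\Delta(Q)$ is possible only if $P(x)$ is similar to $P(x_0)$.
\end{thm}

\begin{cor}\label{cor:polyhedra}
The configurations $x\in(\RR^3)^v$ for which $P(x)$ is scissors congruent to a cube form a nowhere dense set. Moreover, if $g(x_0)\neq0$ and $x$ is close enough to $x_0$, then $P(x)$ and $P(x_0)$ are scissors congruent only if they are congruent.
\end{cor}

Section~\ref{sec:examples} also treats simplices of any dimension and probability vectors of given entropy.

\subsection{Ingredients of the proof}
We compare the height $h$ of a point of $X_\delta\cap U$ with the size $B$ of its multiplicative relations. Point counting as in Pila and Zannier \cite{PZ} bounds $B$ by a power of $h$. A version in families of Habegger's height inequality \cite{Habegger} bounds $h$ by a multiple of $\log B$, unless the limit of the spaces of relations is degenerate. The key observation is that a degenerate limit forces every accumulation point of the sequence to be anomalous.

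For tetrahedra with a single relation, a comparison of this kind appears in \cite{CS}, where it is attributed to Dill and Habegger. Benirschke \cite{Benirschke} applies the theorems of Ax and Baker to sums of logarithms with algebraic coefficients, as we do in Sections~\ref{sec:anomalous} and~\ref{sec:examples}. Exponentials of dihedral angles are combined with Schl\"afli's formula by Gaifullin and Ignashchenko \cite{GI}.

\section{Tangencies in logarithmic coordinates}\label{sec:setup}

We identify all tangent spaces of $T$ with $\CC^n$ by means of the local coordinates $\log z_j$, and $\CC^n$ with its dual by means of the bilinear dot product. Thus $T_zX=\gamma(z)^\perp$. We write $|\cdot|$ for the maximum norm. For $w\in(\CC^*)^s$ let
\[
\Lambda(w):=\{\lambda\in\ZZ^s\,|\,w^\lambda=1\}.
\]

\begin{lemma}\label{lemma:kernel}
A vector $\xi\in\CC^s$ satisfies $\sum_j\xi_j\otimes w_j=0$ if and only if $\xi\in\Lambda(w)\otimes\CC$. In particular, $X_0$ is the set of tangencies.
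\end{lemma}

\begin{proof}
The sequence $0\to\Lambda(w)\to\ZZ^s\to\CC^*$ stays exact after tensoring with the flat $\ZZ$-module $\CC$. The smallest algebraic subgroup containing $z$ has Lie algebra $\Lambda(z)^\perp$, and this lies in $\gamma(z)^\perp$ exactly when $\gamma(z)\in\PP(\Lambda(z)\otimes\CC)$.
\end{proof}

\begin{definition}
Let $L,E\subseteq\CC^n$ be subspaces and $z\in X_L$. The {\em leaf} $\calF(z,L,E)$ is the germ at $z$ of the analytic set
\[
\{y\in X_L\,|\,\lambda\cdot\log(y/z)=0\text{ for all }\lambda\in E\}.
\]
It is {\em trivial} if it consists of the point $z$. For $E\subseteq\RR^n$ we use the same notation, with $E\otimes\CC$ understood.
\end{definition}

We do not require $E\subseteq L$. A leaf grows when $L$ is enlarged or $E$ is made smaller.

\begin{lemma}\label{lemma:closed}
Fix the dimensions of $L$ and $E$, and let $f$ vary in a finite-dimensional space of Laurent polynomials. In the variety of quadruples $(f,z,L,E)$ with $f(z)=0$, $df(z)\neq0$ and $\gamma(z)\in\PP L$, those with a non-trivial leaf form a Zariski closed subset.
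\end{lemma}

\begin{proof}
Put $F(t)=f(z_1e^{t_1},\ldots,z_ne^{t_n})$. The leaf is defined by the ideal $I\subseteq\CC\{t\}$ generated by $F$, the derivatives $\partial_\xi F$ for $\xi\in L^\perp$, and the forms $\lambda\cdot t$ for $\lambda\in E$. Let $\mathfrak m$ be the maximal ideal. By Nakayama's lemma, the leaf is non-trivial if and only if
\[
\dim\CC\{t\}/(I+\mathfrak m^j)\geq j\quad\text{for all }j\geq1.
\]
The Taylor coefficients of $F$ are regular functions of $(f,z)$. On affine charts of the Grassmannians, each inequality is therefore an upper bound for the rank of a matrix of regular functions.
\end{proof}

Table~\ref{tab:notation} lists the notation used throughout.

\begin{table}[ht]
\caption{Notation}\label{tab:notation}
\begin{tabular}{@{}ll@{}}
\toprule
$\gamma:\Xs\to\PP^{n-1}$ & logarithmic Gauss map\\
$X_L$ & points with $\gamma(z)\in\PP L$\\
$X_\delta$ & points with $\Delta(z)\in\CC\delta$\\
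$\Lambda(w)$ & multiplicative relations of $w$\\
$\calF(z,L,E)$ & leaf through $z$\\
$Z$ & union of the anomalous subvarieties\\
$U$ & $\Xs\setminus Z$\\
\bottomrule
\end{tabular}
\end{table}

\section{Ax-Schanuel and anomalous varieties}\label{sec:anomalous}

This section contains the proof of Theorem~\ref{thm:anomalous}. We need Ax's theorem in one variable.

\begin{thm}[Ax-Schanuel \cite{Ax}]\label{thm:ax}
Let $s\geq1$ and let $\theta_1,\ldots,\theta_s$ be holomorphic germs in one variable, $\QQ$-linearly independent modulo constants. Then
\[
\trdeg_\CC\CC(\theta_1,\ldots,\theta_s,e^{\theta_1},\ldots,e^{\theta_s})\geq s+1.
\]
\end{thm}

The next lemma is a relative form of the classical fact that the Gauss map of a hypersurface with finite stabilizer is generically finite.

\begin{lemma}\label{lemma:gauss}
Suppose $X$ has finite stabilizer. Let $S\subseteq T$ be a non-trivial subtorus and $M=(\Lie S)^\perp$. Then
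\[
\gamma_S:z\mapsto(zS,\ \gamma(z)\bmod M)\in T/S\times\PP(\CC^n/M)
\]
is defined and has injective differential on a Zariski open dense set $U_S\subseteq\Xs$.
\end{lemma}

\begin{proof}
If $\gamma(\Xs)$ were contained in a rational hyperplane, then $X$ would be invariant under a one-dimensional subtorus. Hence, outside countably many proper subvarieties, $\gamma(z)$ lies in no rational hyperplane. In particular $\gamma_S$ is defined there. Choose such a point $z$ at which $d\gamma_S$ has maximal rank, and suppose its kernel is non-zero.

Near $z$, the logarithm of $X\cap zS$ is a smooth hypersurface in a translate of $\Lie S$. In suitable linear coordinates it is a graph $t_0=\varphi(t)$. Along this graph the kernel of $d\gamma_S$ is the kernel of the differential of $\nabla\varphi$. So $\nabla\varphi$ has constant rank, and locally it is a submersion onto a submanifold $R$, with connected fibers of positive dimension.

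The function $\psi=t\cdot\nabla\varphi-\varphi$ satisfies $d\psi=t\cdot d(\nabla\varphi)$, and therefore descends to $R$. The fiber over $b\in R$ satisfies the affine equations
\[
t\cdot\xi=d\psi_b(\xi)\quad(\xi\in T_bR),\qquad t_0=t\cdot b-\psi(b).
\]
These define an affine space of the same dimension as the fiber, so the fiber is open in it. Consequently $X$ contains $z\exp(\CC\xi_0)$ for some $\xi_0\neq0$. The Zariski closure of $\exp(\CC\xi_0)$ is a non-trivial subtorus, and $\gamma(z)$ is orthogonal to its Lie algebra. This contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anomalous}]
Condition (2) says that $\calF(z,L,E)$ is non-trivial for some $L$ and some hyperplane $E\subset L$.

$(1)\Rightarrow(2)$. Let $Y\ni z$ be anomalous, let $L$ be the span of $\gamma(Y)$, and put $M=(\Lie S_Y)^\perp$. Then $\rho(Y)=\dim L/(L\cap M)$. If $\rho(Y)\geq1$, choose a hyperplane $E\subset L$ containing $L\cap M$. If $\rho(Y)=0$, choose any hyperplane. For $\lambda\in M$ the function $\lambda\cdot\log(y/z)$ vanishes on the germ of $Y$. Hence $E$ imposes at most $\max(\rho(Y)-1,0)<\dim Y$ equations on this germ, and the leaf is non-trivial.

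$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Let $c$ be the arc and $Y\subseteq X_L$ its Zariski closure in $\Xs$. Put $s=\dim S_Y$ and $M=(\Lie S_Y)^\perp$. The functions $\log c_j$ span a $\QQ$-space of dimension $s$ modulo constants, and $\lambda\cdot\log c$ is constant for $\lambda\in M$. Since $\dim(L+M)\geq n-s+\rho(Y)$, we get
\[
\trdeg_\CC\CC(\log c)\leq1+n-\dim(L+M)\leq1+s-\rho(Y).
\]
Theorem~\ref{thm:ax} now gives $s+1\leq\dim Y+1+s-\rho(Y)$. Thus $Y$ is anomalous.

The pairs $E\subset L$ in (2) range over finitely many projective flag varieties. By Lemma~\ref{lemma:closed}, $Z$ is Zariski closed in $\Xs$.

Finally, assume that the stabilizer is finite. If a positive-dimensional irreducible $Y$ meets $U_S$ for $S=S_Y$, then $\gamma_S$ is generically finite on $Y$ and maps it into a projective space of dimension $\rho(Y)-1$. So $Y$ is not anomalous. Hence $Z$ is disjoint from the countable intersection $\bigcap_SU_S$, which is non-empty.
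\end{proof}

Being anomalous is an algebraic condition. Therefore $U=\Xs\setminus Z$ is stable under every automorphism of $\CC$ that fixes the coefficients of $f$.

\section{Setup for heights}\label{sec:heights}

Neither $X$ nor $\delta$ is assumed to be defined over $\overline\QQ$, so we use heights on finitely generated fields, in the manner of Moriwaki \cite{Moriwaki}. Let $k_0=\QQ(t_1,\ldots,t_q)\subseteq\CC$ be purely transcendental, and let $k\subseteq\CC$ be its algebraic closure. For a non-zero polynomial $F$ with integer coefficients let $m(F)\geq0$ be its logarithmic Mahler measure. Consider the following measured family of absolute values on $k_0$, given on $F\in\ZZ[t]$ by
\begin{itemize}
\item $|F(\tau)|$ for $\tau\in(S^1)^q$ with algebraically independent coordinates, with the Haar probability measure,
\item $e^{-\operatorname{ord}_\varpi F}$ for each prime element $\varpi\in\ZZ[t]$ up to sign, with mass $m(\varpi)+\deg\varpi$,
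\item $e^{\deg F}$, with mass one.
\end{itemize}
Factoring $F$ shows that the product formula holds. For $\alpha\in k$ define $h(\alpha)$ by averaging $\log^+|\cdot|$ over the conjugates of $\alpha$ and integrating over the family. For a tuple $w$ put $h(w)=\sum_jh(w_j)$. The triangle inequality and the product formula give the usual properties.
\begin{enumerate}
\item[(H1)] $h(\alpha\beta)\leq h(\alpha)+h(\beta)$ and $h(\alpha^j)=|j|h(\alpha)$ for $\alpha,\beta\in k^*$ and $j\in\ZZ$.
\item[(H2)] If $G_1,G_2$ are fixed polynomials over $k$ of degree at most $d_j$ in the $j$-th variable, then $h(G_2(w)/G_1(w))\leq\sum_jd_jh(w_j)+O(1)$ wherever $G_1(w)\neq0$.
\end{enumerate}
If $\alpha$ has degree $D$ over $k_0$ and primitive minimal polynomial $F\in\ZZ[t][x]$, then Gauss's lemma and Jensen's formula give
\[
D\,h(\alpha)=m(F)+\deg_tF.
\]
So $h$ is the Weil height on $\overline\QQ$, and $h(\alpha)\geq1/D$ for $\alpha\notin\overline\QQ$. An algebraic number has the same degree over $\QQ$ and over $k_0$. Dobrowolski's bound \cite{Dobrowolski} thus yields an absolute constant $c_0>0$ such that
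\begin{enumerate}
\item[(H3)] $h(\alpha)\geq c_0/D^2$ if $\alpha\in k^*$ has degree at most $D$ over $k_0$ and is not a root of unity.
\end{enumerate}

Let $w\in(k^*)^s$. By (H1), the function $\lambda\mapsto h(w^\lambda)$ on $\ZZ^s$ extends to a seminorm $\|\cdot\|_w$ on $\RR^s$ with
\begin{equation}\label{eq:lipschitz}
\|\lambda\|_w\leq|\lambda|\,h(w).
\end{equation}
For a subspace $E\subseteq\RR^s$ put $h_E(w):=\max\{\|\lambda\|_w\,|\,\lambda\in E,\ |\lambda|\leq1\}$.

For number fields the following lemma is due to Masser \cite{Masser}.

\begin{lemma}[Small relations]\label{lemma:relations}
There is a constant $\kappa=\kappa(s)$ with the following property. If $w\in(k^*)^s$ and $D=[k_0(w):k_0]$, then $\Lambda(w)$ contains a basis of $\Lambda(w)\otimes\QQ$ whose vectors have norm at most $\kappa\bigl(D(1+h(w))\bigr)^\kappa$.
\end{lemma}

\begin{proof}
The roots of unity in $k_0(w)$ form a group of order $\omega\leq2D^2$. Let $\xi_1,\ldots,\xi_r$ be an orthonormal basis of $\Lambda(w)\otimes\RR$, so that $\|\xi_i\|_w=0$. Let $N$ be the least integer exceeding both $s$ and $D^2h(w)/c_0$. Dirichlet's approximation theorem gives integers $1\leq q_i\leq N^s$ and vectors $\mu_i\in\ZZ^s$ with $|\mu_i-q_i\xi_i|\leq1/N$. The $\mu_i$ are linearly independent because $N>s$. By \eqref{eq:lipschitz} and (H3), each $w^{\mu_i}$ is a root of unity. The vectors $\omega\mu_i$ form the required basis.
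\end{proof}

\section{A height inequality in families}\label{sec:inequality}

The argument of this section follows Habegger \cite{Habegger}: real linear forms are approximated by characters, and degrees of monomial maps are compared. We need a version that is linear in the height of a parameter and requires non-degeneracy in one direction $E$ only.

\begin{lemma}\label{lemma:auxiliary}
Let $W$ be an irreducible variety over $k$, and let $p$ be a tuple of regular functions on $W$. Let $u_1,\ldots,u_e,x$ be regular functions such that $u=(u_1,\ldots,u_e)$ is algebraically independent over $F=k(p)$ and $x$ is algebraic over $F(u)$. Suppose the irreducible relation $R$ over $F$ between $u$ and $x$ has degree $d_i$ in $u_i$ and $d_0$ in $x$. Then on the $k$-points of a Zariski open dense subset of $W$,
\[
h(x)\leq\frac{2(d_1+\cdots+d_e)}{d_0}\,h(u)+O(h(p)+1).
\]
\end{lemma}

\begin{proof}
Put $A=2(d_1+\cdots+d_e)$. Let $\mathcal V(b)$ be the $F$-space of polynomials in $e+1$ variables of degree at most $A$ in each of the first $e$ variables and less than $b$ in the last one. The multiples of $R$ in $\mathcal V(3d_0)$ form a subspace of dimension
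\[
2d_0\prod_{i=1}^e(A+1-d_i)\geq2d_0(A+1)^e\Bigl(1-\frac{A/2}{A+1}\Bigr)>d_0(A+1)^e.
\]
The image of $\mathcal V(3d_0)$ in $k(W)$ thus has dimension less than $2\dim\mathcal V(d_0)$. Hence there are $G_1,G_2\in\mathcal V(d_0)$, not both zero, with
\[
x^{2d_0}G_1(u,x)=G_2(u,x).
\]
No non-zero element of $\mathcal V(d_0)$ vanishes at $(u,x)$, so $G_1(u,x)\neq0$. After clearing denominators, the coefficients of $G_1$ and $G_2$ lie in $k[p]$. Where $G_1(u,x)$ does not vanish, (H1) and (H2) give
\[
2d_0\,h(x)\leq d_0\,h(x)+A\,h(u)+O(h(p)+1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:height}
Let $V\subseteq T\times\mathbb A^l$ be a Zariski closed subset defined over $k$, and let $E\subseteq\RR^n$ be a subspace. Let $\Omega$ be the set of $(z,p)\in V(k)$ for which $z$ is an isolated point of
\[
\{y\in T\,|\,(y,p)\in V,\ \lambda\cdot\log(y/z)=0\text{ for all }\lambda\in E\}.
\]
Then there is a constant $C$ such that
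\[
h(z)\leq C\bigl(h_E(z)+h(p)+1\bigr)\quad\text{for all }(z,p)\in\Omega.
\]
\end{prop}

\begin{proof}
Let $W\subseteq V$ be an irreducible closed subvariety over $k$ in which $\Omega\cap W$ is Zariski dense. By Noetherian induction it suffices to prove the inequality on a Zariski open dense subset of each such $W$. Put $K=k(W)$, $F=k(p)$ and $e=\trdeg_FK$. If $e=0$, apply Lemma~\ref{lemma:auxiliary} to each $z_j$. So assume $e\geq1$.

After shrinking $W$, the projection $p$ is a smooth morphism onto a smooth variety. Take the complex fiber through a point of $\Omega$. On this fiber the map $(\lambda\cdot\log z)_{\lambda\in E}$ is finite at that point, and so has rank $e$ at some nearby point $w$. Choose $\lambda_1,\ldots,\lambda_e\in E$ such that the functions $\lambda_i\cdot\log z$ are coordinates on the fiber at $w$. For a large integer $N$ choose $\mu_i\in\ZZ^n$ with $|\mu_i-N\lambda_i|\leq1$, and set $u_i=z^{\mu_i}$. The positive constants $c_1,c_2,c_3$ below do not depend on $N$.

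\begin{claim}
For large $N$ the $u_i$ are algebraically independent over $F$, and $[K:F(u)]\geq c_1N^e$.
\end{claim}

Near $w$ on the fiber, the maps $\Psi_N=(N^{-1}\mu_i\cdot\log z)_i$ converge uniformly to a biholomorphism. For large $N$ they are therefore biholomorphic on a fixed neighborhood of $w$, with image containing a ball of fixed radius about $\Psi_N(w)$. This ball contains at least $c_1N^e$ points of $\Psi_N(w)+\frac{2\pi i}N\ZZ^e$. Since $u=\exp(N\Psi_N)$, the morphism $(p,u)$ takes one value at $c_1N^e$ or more points where it is \'etale. Nearby values have at least as many preimages, and the claim follows.

Now apply Lemma~\ref{lemma:auxiliary} with $x=z_j$. Suppose $d_i>0$, and let $u'$ be obtained from $u$ by replacing $u_i$ with $z_j$. Then $u'$ is a transcendence basis of $K/F$. A general fiber of $(p,u')$ is cut out on $W$ by linear equations and $e-1$ equations of degree $O(N)$. By B\'ezout's inequality, $[K:F(u')]\leq c_2N^{e-1}$. The field $F(u,z_j)$ has degree $d_0$ over $F(u)$ and $d_i$ over $F(u')$, so
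\[
\frac{d_i}{d_0}=\frac{[K:F(u')]}{[K:F(u)]}\leq\frac{c_2}{c_1N}.
\]
By \eqref{eq:lipschitz} we also have $h(u_i)\leq N|\lambda_i|\,h_E(z)+h(z)$. Summing over $j$ gives
\[
h(z)\leq c_3\,h_E(z)+\frac{c_3}N\,h(z)+O_N(h(p)+1)
\]
on a Zariski open dense subset of $W$. It remains to fix a large $N\geq2c_3$.
\end{proof}

\section{Discreteness of tangencies}\label{sec:discrete}

The remaining input is the counting theorem of Pila and Wilkie. We apply it in $\RR_{\mathrm{an},\exp}$, which is o-minimal and whose definable functions of one variable are piecewise analytic \cite{DM}.

\begin{thm}[Pila-Wilkie \cite{PW}]\label{thm:pw}
Consider a definable family of subsets of $\RR^r$, and let $\epsilon>0$. There is a constant $C$ such that every member containing no semialgebraic curve has at most $CB^\epsilon$ integer points of norm at most $B$, for all $B\geq1$.
\end{thm}

\begin{prop}\label{prop:count}
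For every $\epsilon>0$ there is a constant $C=C(X,\epsilon)$ with the following property. Let $\lambda_1,\ldots,\lambda_r\in\ZZ^n$ be linearly independent of norm at most $B$, let $L$ be their complex span, and let $\beta_1,\ldots,\beta_r\in\CC^*$. Then
\[
\#\{z\in U\cap X_L\,|\,z^{\lambda_j}=\beta_j\text{ for all }j\}\leq CB^\epsilon.
\]
\end{prop}

\begin{proof}
For a real $r\times n$ matrix $A$ of rank $r\geq1$, with complex row space $L$, and for $\theta_0\in\CC^n$, put
\begin{gather*}
\Theta=\{\theta\in\CC^n\,|\,0\leq\operatorname{Im}\theta_j<2\pi\text{ for all }j,\ e^\theta\in U\cap X_L\},\\
\Phi(\theta)=\frac{A(\theta-\theta_0)}{2\pi i},\qquad\Sigma=\Phi(\Theta)\cap\RR^r.
\end{gather*}
These objects form definable families with parameters $A$ and $\theta_0$. For $z\in U\cap X_L$ the leaf $\calF(z,L,L)$ is trivial by Theorem~\ref{thm:anomalous}. The fibers of $\Phi$ on $\Theta$ are thus discrete, and by o-minimality their cardinality is bounded independently of the parameters.

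Suppose $\Sigma$ contains a semialgebraic curve. By definable choice, part of it lifts to a non-constant real analytic path in $\Theta$. Extend this path holomorphically and exponentiate. The result is an arc in $U\cap X_L$ on which $A\log y$ takes values in an algebraic curve. This is condition (3) of Theorem~\ref{thm:anomalous}, which no point of $U$ satisfies. So $\Sigma$ contains no semialgebraic curve.

Now let $A$ have rows $\lambda_j$, and let $\theta_0\in\Theta$ be the logarithm of one of the points to be counted. The logarithms of all these points are mapped by $\Phi$ to integer points of $\Sigma$ of norm at most $nB$. Theorem~\ref{thm:pw} finishes the proof.
\end{proof}

\begin{convention}
Fix $\delta$ and write $\delta=\sum_{j=1}^ma_j\otimes b_j$ with $b=(b_1,\ldots,b_m)$ multiplicatively independent, taking $m=0$ if $\delta=0$. Let $k_1$ be the field generated by the $a_j$, the $b_j$ and the coefficients of $f$. Choose the field $k_0$ of Section~\ref{sec:heights} so that $k_1/k_0$ is a finite extension. From here on, constants may depend on $X$ and $\delta$.
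\end{convention}

To a point $z\in X_\delta\cap U$ we attach
\begin{itemize}
\item the least integer $B(z)\geq2$ such that $\Lambda(z,b)$ contains a basis of $\Lambda(z,b)\otimes\QQ$ with vectors of norm at most $B(z)$,
\item the space $E(z)=\Lambda(z)\otimes\RR\subseteq\RR^n$,
\item the space $L(z)=\{\xi\in\CC^n\,|\,(\xi,ta)\in\Lambda(z,b)\otimes\CC\text{ for some }t\in\CC\}$.
\end{itemize}
Lemma~\ref{lemma:kernel} shows that $z\in X_{L(z)}$. The vectors of $L(z)$ for which one can take $t=0$ form $E(z)\otimes\CC$. Hence $E(z)\otimes\CC$ has codimension at most one in $L(z)$, and the two spaces are equal if $\delta=0$. The seminorm $\|\cdot\|_z$, which is defined by the next lemma, vanishes on $E(z)$.

\begin{lemma}\label{lemma:complexity}\leavevmode
\begin{enumerate}
\item Every $z\in X_\delta\cap U$ has coordinates in $k$, and $B(z)$ takes each value finitely often.
\item One has $\log B(z)\leq C\log(2+h(z))$.
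\item The space $L(z)$ is the kernel of an $n\times n$ matrix $p(z)$ over $k$ with $h(p(z))\leq C\log B(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\lambda_j,\nu_j)\in\ZZ^n\times\ZZ^m$, $j=1,\ldots,r$, be a basis as in the definition of $B=B(z)$. Since $b$ is multiplicatively independent, the $\lambda_j$ are linearly independent. Their span $L$ contains $L(z)$, so $z$ belongs to
\[
\{y\in U\cap X_L\,|\,y^{\lambda_j}=b^{-\nu_j}\text{ for all }j\}.
\]
This set is stable under $\operatorname{Aut}(\CC/k_1)$, and it has $O_\epsilon(B^\epsilon)$ elements by Proposition~\ref{prop:count}. This proves (1), and shows that $[k_0(z,b):k_0]=O_\epsilon(B^\epsilon)$. Lemma~\ref{lemma:relations} then gives
\[
B=O_\epsilon\bigl(B^{\epsilon\kappa}(1+h(z))^\kappa\bigr),\qquad\kappa=\kappa(n+m).
\]
The choice $\epsilon=1/(2\kappa)$ proves (2).

By Cramer's rule, $\Lambda(z,b)\otimes\CC$ is the kernel of an integer matrix $(R'\ R'')$ with entries $O(B^n)$, where $R'$ has $n$ columns. If $R''a=0$, then $L(z)=\ker R'$. Otherwise $L(z)$ is the kernel of $\xi\mapsto R'\xi\wedge R''a$. In either case at most $n$ of the equations suffice, and (3) follows from (H2).
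\end{proof}

Theorems~\ref{thm:discrete} and~\ref{thm:finite} both rest on the following statement.

\begin{prop}\label{prop:limit}
Let $z_1,z_2,\ldots$ be distinct points of $X_\delta\cap U$ such that $E(z_i)$ converges to a subspace $E$ in a real Grassmannian. Then $\calF(z_i,L(z_i),E)$ is non-trivial for all large $i$.
\end{prop}

\begin{proof}
Otherwise we may assume that all these leaves are trivial. Let $V$ be the set of pairs $(z,p)$, with $z\in X$ and $p$ an $n\times n$ matrix annihilating $(z_j\partial_jf(z))_j$. Near $z_i$, the fiber of $V$ over $p(z_i)$ is $X_{L(z_i)}$. So $(z_i,p(z_i))$ lies in the set $\Omega$ of Proposition~\ref{prop:height}.

Since $\|\cdot\|_{z_i}$ vanishes on $E(z_i)$ and $E(z_i)\to E$, inequality \eqref{eq:lipschitz} gives $h_E(z_i)\leq\epsilon_ih(z_i)$ with $\epsilon_i\to0$. Proposition~\ref{prop:height} and Lemma~\ref{lemma:complexity} now yield
\[
h(z_i)\leq C\epsilon_i\,h(z_i)+C\log(2+h(z_i)).
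\]
Hence $h(z_i)$ is bounded, and so is $B(z_i)$. This contradicts Lemma~\ref{lemma:complexity}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
By Theorem~\ref{thm:anomalous}, the set $U=\Xs\setminus Z$ is Zariski open and dense. Suppose that distinct points $z_i\in X_\delta\cap U$ converge to $z\in U$. Passing to a subsequence, we may assume that $E(z_i)\to E$ and $L(z_i)\to L$ in fixed Grassmannians. Then $z\in X_L$, and $E\otimes\CC$ has codimension at most one in $L$.

By Proposition~\ref{prop:limit} and Lemma~\ref{lemma:closed}, the leaf $\calF(z,L,E)$ is non-trivial. If $E\otimes\CC=L$, it remains so after replacing $E$ by a hyperplane. Thus $z$ satisfies condition (2) of Theorem~\ref{thm:anomalous}, which contradicts $z\in U$.
\end{proof}

\section{Hypersurfaces of small dimension or large degree}\label{sec:finite}

By compactness of the Grassmannians, Proposition~\ref{prop:limit} applies to some sequence in every infinite subset of $X_\delta\cap U$. Finiteness thus follows whenever the leaves that it produces can be excluded directly.

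\begin{proof}[Proof of Theorem~\ref{thm:finite}(1)]
Suppose $X_0\cap U$ is infinite. Proposition~\ref{prop:limit} gives a point $z\in U$ and a non-trivial leaf $\calF(z,L,E)$ with $\dim L=\dim E=r$. Here $1\leq r\leq n-1$, so $r=1$ or $r=n-1$. In the first case $\calF(z,L,0)$ is non-trivial, and in the second case $\calF(z,\CC^n,E)$ is. Either way $z\in Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:general}
Let $d\geq3n^2$. For $f$ in a Zariski open dense subset of the space $\mathcal P$ of polynomials of degree at most $d$, all leaves $\calF(z,L,E)$ with $\dim E\geq\dim L-1$ are trivial.
\end{lemma}

\begin{proof}
We may fix $\dim L=r$ and $\dim E=r-1$. By Lemma~\ref{lemma:closed}, the polynomials admitting a non-trivial leaf form a constructible set. It suffices to show that this set has measure zero.

Put $F(\theta)=f(e^\theta)$ and $s=n-r+1$. In logarithmic coordinates a leaf lies in a translate $A$ of $E^\perp$, of dimension $s$. On $A$ it is defined by the $s$ functions $F$ and $\partial_\xi F$, where $\xi$ runs through a basis of $L^\perp$. Call the $2$-jet of $F$ at $\theta\in A$ {\em degenerate} if these functions and their Jacobian determinant on $A$ vanish at $\theta$.

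\begin{claim}
For every $(L,A,\theta)$ the degenerate jets have codimension $s+1$ among all $2$-jets at $\theta$.
\end{claim}

The first $s$ conditions are linear and independent, so we need one jet satisfying them with non-zero determinant. Choose $dF\in L\setminus E$. Then $E^\perp\cap\ker dF$ and $L^\perp$ both have dimension $n-r$. Extend a basis of their intersection to a basis of each. The union of the two bases is linearly independent, so there is a symmetric bilinear form for which they are dual bases. Taking this form as the Hessian proves the claim.

The pairs $(L,A)$ form a manifold of dimension
\[
r(n-r)+(r-1)(n-r+2)\leq\frac{n^2+(n+1)^2}4<N:=n^2.
\]
Consider the analytic set of tuples $(L,A,\theta_1,\ldots,\theta_N,f)$ such that $\theta_i\in A$, the points $e^{\theta_i}$ are distinct, and the jet of $F$ at each $\theta_i$ is degenerate. Polynomials of degree at most $3N-1$ realize arbitrary $2$-jets at $N$ distinct points. By the claim, this analytic set has dimension less than
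\[
N+Ns+\dim\mathcal P-N(s+1)=\dim\mathcal P.
\]
Its image in $\mathcal P$ has measure zero. The image contains every $f$ with a non-trivial leaf, since the Jacobian vanishes at all non-isolated solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(2)]
Take $f$ irreducible and as in Lemma~\ref{lemma:general}. Then $Z$ is empty by Theorem~\ref{thm:anomalous}. The leaves in Proposition~\ref{prop:limit} satisfy $\dim E\geq\dim L(z_i)-1$, so they are trivial. Hence no $X_\delta$ can be infinite.
\end{proof}

\section{Examples of Dehn invariants}\label{sec:examples}

\subsection{Convex polyhedra}
We use two facts about first-order deformations of a convex polytope in $\RR^d$ that preserve its combinatorial type. The first is Schl\"afli's formula
\begin{equation}\label{eq:schlafli}
\sum_e\ell_e\,d\theta_e=0,
\end{equation}
where $e$ runs over the faces of codimension two, with volume $\ell_e$ and dihedral angle $\theta_e$. The second is due to Mazzeo and Montcouquiol for $d=3$.

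\begin{thm}[Infinitesimal Stoker theorem {\cite{MaMo}, \cite[Thm.~1]{Winter}}]\label{thm:stoker}
If all dihedral angles are stationary, then the unit normals of the facets move by a common infinitesimal rotation.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:polyhedra}]
Let $g_0$ be a polynomial vanishing exactly on the configurations with four coplanar points. Let $O$ be one of the finitely many connected components of $\{g_0\neq0\}$. For $x\in O$ the polyhedron $P(x)$ is simplicial of a fixed combinatorial type, with $v'\leq v$ vertices and $n=3v'-6$ edges. The map
\[
z:O\to T,\qquad x\mapsto\bigl(\exp(i\theta_e(x))\bigr)_e
\]
is real analytic and semialgebraic. The Zariski closure $X$ of its image is irreducible, since $O$ is connected.

\begin{claim}
The variety $X$ is a hypersurface with finite stabilizer, and $\gamma(z(x))=[\ell_e(x)]_e$ whenever $z(x)\in\Xs$.
\end{claim}

Consider a first-order motion of the vertices with $d\theta=0$. By Theorem~\ref{thm:stoker}, after subtracting a rotation, all normals and hence all edge directions are stationary. Each triangular face is then dilated at some rate, and adjacent faces have the same rate. So the motion is an infinitesimal similarity. It follows that $d\theta$ has constant rank $3v'-7=n-1$. The coordinates of $z$ are algebraic functions of $x$, so $\dim X=n-1$ by the Jacobian criterion. Formula \eqref{eq:schlafli} now identifies the Gauss map.

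If the stabilizer were infinite, the functions $\ell_e$ would satisfy a linear relation with constant coefficients on an open set. The configurations of distinct points form a connected set, so the relation would hold on all of $(\RR^3)^v$. This is impossible, because at a general configuration with $x_j=x_l$ the distance between $x_j$ and $x_l$ is the only one that is not differentiable. The claim is proved.

Let $U\subseteq X$ be given by Theorem~\ref{thm:discrete}. The set $\{x\in O\,|\,z(x)\notin U\}$ is semialgebraic and is a proper analytic subset of $O$. Some non-zero polynomial $g_O$ therefore vanishes on it. Put $g=g_0\prod_Og_O$.

Let $\delta$ be the image of $\Delta(Q)$ under the $\RR$-linear map $\ell\otimes\theta\mapsto\ell\otimes e^{i\theta}$. By the claim, if $z(x)\in U$ and $\Delta(P(x))\in\RR\Delta(Q)$, then $z(x)\in X_\delta$. If $g(x_0)\neq0$, then $z(x_0)$ has a neighborhood containing no other point of $X_\delta$. Thus all such $x$ near $x_0$ satisfy $z(x)=z(x_0)$. By the constant rank theorem, this fiber of $z$ is a connected manifold near $x_0$. Along it $d\theta=0$, so $P(x)$ moves by similarities.
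\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polyhedra}]
For the first statement let $Q$ be a cube. Near every point of the dense open set $\{g\neq0\}$, the configurations in question lie in one fiber of $z$, which is nowhere dense. For the second statement let $Q=P(x_0)$. Similar polyhedra of equal volume are congruent.
\end{proof}

\subsection{Simplices}
For a polytope in $\RR^d$ define $\Delta(P)=\sum_e\ell_e\otimes\theta_e$ with the notation of \eqref{eq:schlafli}.

\begin{prop}
For every $d\geq3$, Theorem~\ref{thm:polyhedra} holds for configurations of $d+1$ points in $\RR^d$.
\end{prop}

\begin{proof}
A simplex has $n=\binom{d+1}2$ faces of codimension two, and its similarity class has $n-1$ parameters. A first-order deformation with stationary normals is a homothety or a translation. By Theorem~\ref{thm:stoker}, $d\theta$ again has constant rank $n-1$, with kernel the infinitesimal similarities.

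The function $\ell_e$ is analytic away from the locus where the vertices of $e$ are affinely dependent. This locus has codimension three. At a general point of it $\ell_e$ is not differentiable, while the other volumes are. So the $\ell_e$ are linearly independent on every open set, and the rest of the proof is unchanged.
\end{proof}

\subsection{Entropy}
The entropy of a probability vector $p\in\RR_{>0}^n$ is $-\sum_jp_j\log p_j$. Its level sets are hypersurfaces in the open simplex, but they contain few algebraic points.

\begin{prop}
For every $n\geq3$ there is a proper real algebraic subset of the open simplex outside which the algebraic probability vectors of any given entropy have no accumulation point.
\end{prop}

\begin{proof}
The hyperplane $X=\{z_1+\cdots+z_n=1\}$ has trivial stabilizer, the simplex is Zariski dense in it, and $\Delta(p)=\sum_jp_j\otimes p_j$. By Baker's theorem \cite[Thm.~2.1]{Baker}, logarithms of algebraic numbers that are linearly independent over $\QQ$ are linearly independent over $\overline\QQ$. Let $p$ and $p'$ be algebraic with equal entropy. Expressing their coordinates in a basis of the multiplicative group they generate gives $\Delta(p)=\Delta(p')$. So all algebraic vectors of a given entropy lie in one set $X_\delta$, and Theorem~\ref{thm:discrete} applies.
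\end{proof}

\end{document}
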